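\documentclass{llncs}
\usepackage{amsmath,amssymb}

\def\lra{\longrightarrow}
\def\rk{\mathrm{rk}}
\def\PS{\textsc{Pspace}}
\def\NE{\textsc{Nexptime}}
\def\CNE{co\textsc{Nexptime}}

\begin{document}

\title{How Hard is Subtype Entailment?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
{\em Non-structural subtype entailment} asks whether an inequality
between types holds in every solution of a finite set of inequalities.
Henglein and Rehof conjectured that it is \PS-complete. We show that it is
\CNE-complete for types built from $\bot$, $\top$ and one constructor of
arity at least two, whether these types are finite, regular or infinite.
The conjecture is thus false, unless \PS\ = \NE.
\end{abstract}

In a language with subtyping, type inference returns a type together
with a set of inequalities. These sets grow quickly, and to simplify them
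one must recognize the inequalities that follow from the others. This is
the {\em entailment} problem. It is called {\em non-structural} when
there are a least type $\bot$ and a greatest type $\top$, so that types
of different shapes can be compared.

A set of inequalities is a small theory, and one may try to compute with
it. Take $X \leq X \times X$ and $Y \times Y \leq Y$. The first lets us
replace $X$ by $X \times X$ on the left of a goal, and the second lets us
replace $Y$ by $Y \times Y$ on the right. They are a negative and a
positive rule, in the sense of Dowek's polarized deduction modulo
\cite{Dowek}. The variables $X$ and $Y$ have no common reduct. Yet
$X \leq Y$ holds in every solution, because the infinite tree of products
lies between them. To decide entailment we must therefore examine the
paths along which the goal could fail, and the question is how long such
a path may have to be.

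The problem goes back to Pottier \cite{Pottier} and to Trifonov and Smith
\cite{TS}. Its decidability, for $\bot$, $\top$ and one binary
constructor, is Problem 16 of the TLCA list \cite{TLCA}. Henglein and
Rehof \cite{HR} proved it \PS-hard and conjectured that it is
\PS-complete (see \cite{NP99}). Niehren and Priesnitz confirmed this for
a fragment \cite{NP99}, and then related the whole problem to the
universality of certain non-regular languages \cite{NP03}. The full
first-order theory is undecidable \cite{Su}. In 2026, Sato gave a
universality test for these languages, and the preprint \cite{Cap}
extended it to a larger class. We know Sato's work only through
\cite{Cap}, and we use neither. So we do not claim decidability as new.
But we are not aware of any earlier lower bound above \PS, nor of an
earlier upper bound in \CNE.

We determine the complexity of the problem. Both bounds hold over finite,
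regular and infinite types.
\begin{itemize}
\item Entailment is in \CNE\ when there is one constructor of positive
arity, with any variances, and any number of constants. When it fails, it
fails along a path of exponential length.
\item Entailment is \CNE-hard as soon as the signature contains a
constructor of arity at least two, for instance the product or the arrow.
\end{itemize}

Two of our constructions resemble the observation in \cite{Dowek} that
negative and positive rules
with disjoint left hand sides do not interact, so that a model is
obtained by giving each symbol a least or a greatest value, according to
its polarity. For the upper bound, we add a candidate counterexample to
the constraints as a family of such one-sided symbols, and the lack of
interaction leaves a condition on a single word. For the lower bound, we
program one automaton with negative rules and another with positive
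rules, and least and greatest values give the counterexample.

Several tools are borrowed. Closure and polarity are classical in
subtyping \cite{Pottier,TS}, and Section \ref{sec:pol} recalls results of
the kind found in \cite{PWO}. Section \ref{sec:wit} is a variant, allowing
contravariance, of the characterization in \cite{NP03}. The new results
are in Sections \ref{sec:red} and \ref{sec:til}. They use borders
\cite{KMP}, return words \cite{Durand}, a Ramsey theorem of Jecker
\cite{Jecker}, and automata that guess an error \cite{MS}.

\section{Polarized constraints}\label{sec:pol}

\begin{definition}[Type]
A {\em signature} is a finite set of constructors, each with an arity and
with a sign $\eta_d \in \{+,-\}$ for each argument $d$. A {\em head} is a
constructor, $\bot$ or $\top$. Heads are ordered with $\bot$ least, $\top$
greatest, and distinct constructors incomparable. A {\em type} is a
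possibly infinite tree labeled by heads, respecting arities. It is
{\em regular} if it has finitely many distinct subtrees.
\end{definition}

We write $\leq^{+}$ for $\leq$ and $\leq^{-}$ for $\geq$. The sign
$\eta(\pi)$ of a path $\pi$ is the product of the signs of the arguments
it goes through.

\begin{definition}[Subtyping]
A path $\pi$ of two types $s$ and $t$ is {\em shared} if they have the
same constructor at each proper prefix of $\pi$. It is a {\em violation}
of $s \leq t$ if, in addition, their heads $h$ and $h'$ at $\pi$ satisfy
$h \not\leq^{\eta(\pi)} h'$. We have $s \leq t$ if there is no violation.
\end{definition}

It is standard that this is a partial order, that types with the same
constructor are compared argument by argument according to the signs, and
that finite types form a lattice.

A {\em constraint} is an inequality between finite terms with variables.
A finite set $C$ of constraints {\em entails} $s \leq t$ if every solution
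of $C$ satisfies $s \leq t$. There are three versions of this notion, as
variables range over finite, regular or arbitrary types. Adding
$X \leq s$ and $t \leq Y$ for fresh $X$ and $Y$, we may assume that the
goal is $X \leq Y$. The constraint $X \leq t$ is also written as a
{\em negative rule} $X \lra_{-} t$, and $t \leq X$ as a {\em positive
rule} $X \lra_{+} t$.

\begin{definition}[Closure]
The {\em nodes} of $C$ are its variables, which have no head, and the
occurrences of its other subterms. The $d$-th argument of a node $a$ is
written $a_d$. The relation $\leq_C$ is the least preorder on nodes that
contains $C$ and is closed under {\em decomposition}: if $a \leq_C b$ and
these nodes have the same constructor, then $a_d \leq_C^{\eta_d} b_d$. A
{\em clash} is a pair $a \leq_C b$ with heads $h \not\leq h'$. The set $C$
is {\em consistent} if it has no clash.
\end{definition}

\begin{proposition}\label{p:model}
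The set $C$ has a solution if and only if it is consistent, and it then
has a regular one.
\end{proposition}

\begin{proof}
A solution satisfies $\leq_C$, so it excludes clashes. Conversely, assume
$C$ consistent. For sets of nodes $A$ and $B$ with $a \leq_C b$ for all
$a \in A$ and $b \in B$, define a type $[A,B]$ as follows.
\begin{itemize}
\item It is $\bot$ if $A$ has no head other than $\bot$.
\item Otherwise, it is $\top$ if $B$ has no head other than $\top$.
\item Otherwise, by consistency, the heads other than $\bot$ in $A$ and
other than $\top$ in $B$ are all one constructor, which we take as the
head of $[A,B]$. Let $A_d$ and $B_d$ be the sets of $d$-th arguments of
these nodes. The $d$-th argument of $[A,B]$ is
$[{\downarrow} A_d, {\uparrow} B_d]$ if $\eta_d = +$ and
$[{\downarrow} B_d, {\uparrow} A_d]$ if $\eta_d = -$, where the arrows
denote downward and upward closure for $\leq_C$.
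\end{itemize}
These types are regular. If $A \subseteq A'$ and $B \supseteq B'$, the
head of $[A,B]$ is below that of $[A',B']$. When both are constructors,
the same inclusions hold for the arguments, reversed for negative ones.
Thus $[A,B] \leq [A',B']$.

Give each node $a$ the value $[{\downarrow} a, {\uparrow} a]$. If $a$ has
a head, its value has this head, by consistency, and has the values of
the $a_d$ as arguments, by decomposition. As values are monotone for
$\leq_C$, we have a solution. \qed
\end{proof}

Consider the graph whose vertices are the pairs $a \leq_C b$ with the same
constructor. Put an edge from $(a,b)$ to $(a',b')$ if, for some $d$, we
have $a' \leq_C a_d$ and $b_d \leq_C b'$ with $\eta_d = +$, or
$a' \leq_C b_d$ and $a_d \leq_C b'$ with $\eta_d = -$.

\begin{proposition}\label{p:finite}
A consistent set has a finite solution if and only if its graph is
acyclic.
\end{proposition}

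\begin{proof}
A constructor at depth $k$ in the solution above comes from a path of
length $k$ in the graph. So this solution is finite if the graph is
acyclic. Conversely, if $s' \leq s \leq t \leq t'$, every path shared by
$s'$ and $t'$ is shared by $s$ and $t$, by induction on the path. Hence,
in a finite solution, the length of the longest shared path decreases
strictly along each edge. \qed
\end{proof}

In particular, satisfiability is decidable in polynomial time in all
three versions.

\section{The witness lemma}\label{sec:wit}

In this section and the next, $f$ is the only constructor of positive
arity. The positions of a word $\pi$ are $0, \dots, |\pi|$. We write
$\pi_i$ for the letter following position $i$, and $\pi[i:j]$, $\pi[:j]$,
$\pi[i:]$ for factors, prefixes and suffixes.

\begin{definition}[Witness]\label{d:wit}
An {\em automaton with conflicts} is a nondeterministic finite automaton,
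with states $Z$, transitions $\delta$ and initial states $I$, together
with sets $F \subseteq Z$ and $E \subseteq Z \times Z$. A word $\pi$ is a
{\em witness} if $\delta(I,\pi)$ avoids $F$ and if
$\delta(I,\pi[:i]) \times \delta(I,\pi[:j])$ avoids $E$ whenever $\pi[j:]$
is a prefix of $\pi[i:]$.
\end{definition}

\begin{proposition}[Equivalence]\label{p:equiv}
In each of the three versions, from a satisfiable set $C$ and two of its
variables $X$ and $Y$, one can build in polynomial time a list of automata
with conflicts such that $C$ fails to entail $X \leq Y$ if and only if one
of them has a witness.
\end{proposition}

\begin{proof}
We build one automaton for each sign $\eta$ and each pair of heads
$h_L \not\leq^{\eta} h_U$. Let $\pi$ be a path of sign $\eta$ and length
$n$. Let $L$ be the least type with $f$ at the proper prefixes of $\pi$
and $h_L$ at $\pi$, and let $U$ be the greatest type with $f$ at these
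prefixes and $h_U$ at $\pi$. Let $C_\pi$ be $C$ with the rules
$X \lra_{+} L$ and $Y \lra_{-} U$. As $L \not\leq U$, a solution of
$C_\pi$ refutes $X \leq Y$. Conversely, a violation of $X \leq Y$ in a
solution of $C$ gives $\eta$, $h_L$, $h_U$ and $\pi$ such that this
solution satisfies $C_\pi$.

Call the nodes of $L$ and $U$ {\em new}. Give a node of $L$ the sign of
its path, and a node of $U$ the opposite sign. For each new node $G$,
define a set $\Gamma(G)$ of nodes of $C$. We take
$\Gamma(L) = {\uparrow} X$ and $\Gamma(U) = {\downarrow} Y$. If $G_d$ has
sign $\eta'$, then $\Gamma(G_d)$ is the set of $b$ such that
$a_d \leq_C^{\eta'} b$ for some $a \in \Gamma(G)$ with head $f$. The
closure of $C_\pi$ consists of $\leq_C$, the identity, and
\begin{itemize}
\item the pairs $G \leq^{\eta'} a$, for $G$ of sign $\eta'$ and
$a \in \Gamma(G)$,
\item the pairs $G \leq G'$, for $G$ positive, $G'$ negative and
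$\Gamma(G) \cap \Gamma(G') \neq \emptyset$, with those obtained from them
by repeated decomposition.
\end{itemize}
Indeed, these pairs are derivable and closed under decomposition. They are
closed under transitivity because no chain goes through a new node: a
positive one has no other node below it, and a negative one none above it.
For the same reason, if a vertex of the graph of $C_\pi$ contains a new
node, each of its successors contains an argument of that node. So $C_\pi$
has the same cycles as $C$. By Propositions \ref{p:model} and
\ref{p:finite}, in each version, $C_\pi$ is satisfiable exactly when it
has no clash.

New nodes off the path $\pi$ are $\bot$ when positive and $\top$ when
negative, so they never clash. For $G \in \{L,U\}$, write $G^i$ for the
node at $\pi[:i]$. The definition of $\Gamma$ describes an automaton that
reaches the state $(G,\eta',a)$ on $\pi[:i]$ exactly when $G^i$ has sign
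$\eta'$ and $a \in \Gamma(G^i)$. Here $G$ is just a tag, so the automaton
does not depend on $\pi$. If $a$ has a head $h$, we let $(G,\eta',a)$ move
on every letter to an absorbing state in $F$ when
$f \not\leq^{\eta'} h$, and we put $(G,\eta',a)$ in $F$ when
$h_G \not\leq^{\eta'} h$. This detects the clashes of the first kind. Two
more states, one of them in $F$, check that $\pi$ has sign $\eta$.

A clash of the second kind comes from nodes $G^i$ and $H^j$ of opposite
signs, with $i \leq j$ and $\Gamma(G^i) \cap \Gamma(H^j) \neq \emptyset$.
Decomposition must keep both nodes on $\pi$ until $H^n$ is reached, since
all earlier heads are $f$. This means that $\pi[j:]$ is a prefix of
$\pi[i:]$. Call $L$ {\em active} if $h_L \not\leq^{\eta} f$, and $U$ active
if $f \not\leq^{\eta} h_U$. If $i < j$, we get a clash exactly when $H$ is
active. If $i = j$, then $\{G,H\} = \{L,U\}$, we always get a clash, and at
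least one of the two is active. So it suffices to take for $E$ the pairs
$((G,\eta',a),(H,-\eta',a))$ with $H$ active. \qed
\end{proof}

\section{Witness reduction}\label{sec:red}

We now show that an automaton with a witness has one of exponential
length. We cannot just remove a loop from a witness, as this changes its
suffixes and may create conflicts. We first make the witness less
repetitive, possibly by lengthening it, and only then shorten it.

\subsection{Borders}

We make three changes that do not affect the problem. First, we add a
letter $\dashv$ with $\delta(q,\dashv) = \{q\}$. Second, we add a disjoint
copy of the square of the automaton, started in $I \times I$, and an
absorbing state in $F$. A pair of states moves to this absorbing state on
each letter that can take it into $E$, and the absorbing state is initial
if $I \times I$ meets $E$. Third, we read words from right to left.

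Let $Z$ now be the enlarged set of states and $n = |Z|$. Let $M$ be the
monoid of Boolean $n \times n$ matrices, acting on subsets of $Z$. Let
$\mu$ be the morphism with $\mu(c)A = \delta(A,c)$ for each letter $c$.
Given a word $\rho$, we put
\begin{align*}
S(i) &= \mu(\rho[i:])\,I, \\
T(j) &= \{q \mid \{q\} \times S(j) \text{ avoids } E\}, \\
B(\sigma) &= \{j \mid \rho[:j] \text{ is a suffix of } \sigma\},
\qquad B(i) = B(\rho[:i]).
\end{align*}
We call $S(i)$ the {\em value} at $i$. The elements of $B(i)$ are the
{\em borders} of $i$, and those other than $i$ are {\em proper}. A
{\em match} is an occurrence of a prefix of $\rho$ that does not start at
$0$.

From now on, a {\em witness} is a word $\rho$ whose last letter, and no
other, is $\dashv$, such that $S(0)$ avoids $F$ and
$$S(i) \subseteq T(j) \quad \text{whenever } j \in B(i).$$
These are the mirror images of the witnesses of Definition \ref{d:wit},
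followed by $\dashv$. We shall use three facts. The first two come from
the square automaton.
\begin{itemize}
\item[(a)] If $S(0)$ avoids $F$, then $S(i) \subseteq T(i)$ for all $i$.
So only proper borders need to be checked.
\item[(b)] Let $\mu(\sigma) = \mu(\sigma')$. If
$\mu(\tau)A \times \mu(\tau)A'$ avoids $E$ for all suffixes $\tau$ of
$\sigma$, then it does for all suffixes $\tau$ of $\sigma'$.
\item[(c)] We have
$B(\sigma c) = \{0\} \cup \{j+1 \mid j \in B(\sigma),\ \rho_j = c\}$. So
appending a letter preserves inclusions between sets of borders, and
increases the largest border by at most one. The borders $\leq m$ of
$\sigma c$ depend only on $c$ and on the borders $< m$ of $\sigma$.
\end{itemize}
We fix the constants
$$K = 2^n + 2, \qquad J = (n^2+n+2)/2, \qquad R = |M|^{4J},$$
$$N = 5K^2R, \qquad D = 11(J+n)+1.$$

\subsection{Ladders}

\begin{definition}[Ladder]
A {\em ladder} of height $d$ for $\rho$ is a sequence of words
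$\varepsilon = u_0, u_1, \dots, u_d = \rho$ such that each is a prefix of
the next and occurs in it at most $N$ times.
\end{definition}

\begin{proposition}\label{p:ladder}
If some witness has a ladder of height $d$, then some witness has length
less than $H^{d^2}$, where $H = 4(d+2)|M|N$.
\end{proposition}

\begin{proof}
Let $\rho$ be a shortest witness with a ladder of height $d$. For each
$k$, cut $\rho$ at the end of every occurrence of $u_k$, obtaining
$\rho = u_k r_1 r_2 \dots$. The nonempty words $r_i$ are the
{\em $k$-pieces}. None is a proper prefix of another, since $u_k r_i$ ends
with $u_k$ or with $\dashv$. Let $n_k$ be the number of distinct
$k$-pieces, and $o_k$ the number of occurrences of $u_k$. We have
$n_d = 0$ and $o_d = 1$.

Fix $k < d$, let $x = u_{k+1}$, and consider the tree of prefixes of the
$(k+1)$-pieces. Call a node {\em special} if it is the root, a leaf, a
branching node, or the node at which some $u_l$ with $l > k+1$ ends. There
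are at most $2n_{k+1}+d+1$ special nodes. Call a node $p$ {\em marked} if
$xp$ ends with $u_k$. To each marked node $p$ that is not special,
associate three data: its first special descendant $pp'$, the matrix
$\mu(p')$, and the largest element $\leq |x|$ of $B(xp)$. The last is the
end of an occurrence of $u_k$ in $x$, so it takes at most $N$ values.

Suppose that two distinct nodes have the same data. They can be written
$p$ and $pe$, and every piece beginning with $p$ begins with $pe$. Delete
this factor $e$ from all these pieces, throughout $\rho$. Let $\phi$ send
each position of the new word to the position it comes from, choosing the
left end of $e$ at a deletion. By the equality of the matrices, $\phi$
preserves values. By the equality of the third data and (c), it preserves
the borders $\leq |x|$. In particular, the occurrences of $x$ in the new
word end exactly at the images of the former cuts.

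Now let $j > |x|$ be a border of $i$ in the new word. The two equal
factors begin with $x$, so they consist of the same new pieces, followed
by the same prefix of a new piece. A prefix of a new piece determines the
node it comes from: we put $e$ back exactly when it extends $p$ strictly.
Hence $\phi(j)$ is a border of $\phi(i)$.

Thus the new word is a witness. The ends of the $u_l$ have not been
deleted, and $\phi$ sends occurrences of the new prefixes injectively to
occurrences of the old ones. So the new word has a ladder of height $d$,
against minimality.

The number $c_k$ of marked nodes is therefore at most
$(2n_{k+1}+d+1)(|M|N+1)$. A $k$-piece either ends inside the prefix $x$,
or is the last one, or ends at a marked node $p$, in which case it is
determined by $xp$. Thus
$$n_k + 1 \leq c_k + N + 2 \leq H(n_{k+1}+1),$$
and so $c_k + N \leq H^d$. Finally
$o_k \leq N + c_k o_{k+1} \leq H^d o_{k+1}$, and $o_0 = |\rho|+1$. \qed
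\end{proof}

It remains to find a witness with a ladder of polynomial height. A prefix
that occurs only once can be followed, in a ladder, by the whole word. So
our aim is to make some early prefix unique.

\subsection{Periodic prefixes}

\begin{proposition}\label{p:periodic}
If some witness begins with $e^K$, where $e \neq \varepsilon$, then some
witness has a prefix of length at most $2K|e|$ that begins with $e^K$ and
occurs only once.
\end{proposition}

\begin{proof}
Let $\rho$ be a shortest witness beginning with $e^K$, and let $p = |e|$.
Let $m > Kp$ be least such that $\rho_{m-1} \neq \rho_{m-1-p}$. It exists
because of $\dashv$. Consider the words that begin with $\rho[:m]$, have
the value $S(m)$ at $m$, end with their only $\dashv$, and satisfy the
witness condition for borders $\leq m$. Let $\sigma$ be a shortest one. We
claim that
\begin{equation}\label{e:per}
\text{every occurrence of $e^K$ in $\sigma$ starts at some $s < m-p$.}
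\end{equation}
If $s \geq m-p$, take two positions $i < i'$ with the same value among
$s+2p, \dots, s+Kp$. As $\sigma_{i-1} = \sigma_{i-1-p}$, the number $m$ is
not a border of $i$. If $j < m$ is a border of $i$, then $\sigma[i-j:i']$
has period $p$, so $j$ is a border of $i'$. By (c), deleting $\sigma[i:i']$
gives a shorter word with the same properties. This proves (\ref{e:per}).

It follows that a match of length at least $Kp$ ends before position $m$.
Otherwise it would contain the distinct letters $\sigma_{m-1-p}$ and
$\sigma_{m-1}$ at places where the prefix has equal letters. So $\rho[:m]$
occurs only once in $\sigma$, and $\sigma$ is a witness. We may thus
assume $\sigma = \rho$.

Suppose $m > 2Kp$. Take two positions $i < i'$ with the same value among
$Kp, (K+1)p, \dots, 2Kp$, delete $\rho[i:i']$, and define $\phi$ as before.
The new word is also $\rho[i'-i:]$. It begins with $e^K$ and satisfies
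(\ref{e:per}) with $m-(i'-i)$ in place of $m$. Let $j$ be a proper border
of $h$ in it. If $j \leq Kp$, then $\phi(j) = j$ is a border of $\phi(h)$.
Otherwise, the match lies in the periodic prefix, and $e^\omega$ is
invariant under the shift by $h-j$. Since $\phi(h)-\phi(j)$ is congruent
to $h-j$ modulo $p$, again $\phi(j)$ is a border of $\phi(h)$. We obtain a
shorter witness, a contradiction. \qed
\end{proof}

\subsection{Stable prefixes}

Given a witness $\rho$, let $u_0 = \varepsilon$ and let $u_{k+1}$ be the
shortest prefix containing $N$ occurrences of $u_k$, as long as there is
one. Thus $u_k$ is both a prefix and a suffix of $u_{k+1}$. We say that
$\rho$ is {\em deep} if $u_D$ exists and does not begin with the $K$-th
power of a nonempty word. In this subsection and the next, $\rho$ is a
fixed deep witness.

For $1 \leq k < D$, two occurrences of $u_k$ start more than $|u_k|/K$
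apart, since otherwise $u_k$ would begin with a $K$-th power. Hence
$u_{k+1}$ contains $5KR$ disjoint occurrences of $u_k$.

Let $W_k$ be the union of the values at the starts of all occurrences of
$u_k$ in $\rho$. The {\em rank} $\rk(\alpha)$ of $\alpha \in M$ is the
number of sets of the form $\alpha A$. The rank of a product is at most
that of each factor. We use the following results of Jecker
\cite{Jecker}.
\begin{itemize}
\item Every sequence of $R$ elements of $M$ has a nonempty factor whose
product is idempotent.
\item Order the idempotents of $M$ by $e \geq e'$ if $ee' = e'e = e'$.
Then a chain has at most $J$ elements.
\end{itemize}

\begin{proposition}\label{p:stable}
There is $k \geq 1$, with $k+9 < D$, such that $W_k = W_{k+9}$ and
$\rk(\mu(u_k)) = \rk(\mu(u_{k+9}))$.
\end{proposition}

\begin{proof}
For $1 \leq k < D$, split $u_{k+1}$ into $R$ words that each contain
$u_k$. We get a factor of $u_{k+1}$ that contains $u_k$ and whose image
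$e_k$ is idempotent. In particular $e_{k+1} \in M e_k M$.

We build idempotents $e'_1 \geq e'_2 \geq \dots$ with
$M e'_k M = M e_k M$. Take $e'_1 = e_1$ and, writing
$e_{k+1} = \alpha e'_k \beta$, take
$e'_{k+1} = e'_k \beta e_{k+1} \alpha e'_k$. This is an idempotent below
$e'_k$, and $\alpha e'_{k+1} \beta = e_{k+1}$.

So the nonincreasing sequence $\rk(e_k)$ changes at most $J-1$ times. The
nonincreasing sequence $W_k$ changes at most $n$ times. Hence both are
constant on eleven consecutive indices $k-1, \dots, k+9$. The ranks of
$\mu(u_k)$ and $\mu(u_{k+9})$ lie between those of $e_{k-1}$ and
$e_{k+9}$. \qed
\end{proof}

Fix such a $k$. Write $v_h = u_{k+h}$, $u = v_0$, $Q = v_8$, $P = v_9$ and
$W = W_k$. Let $\mathcal{V}$ be the family of the sets $\mu(u)A$, which is
closed under union. The value at the start of any occurrence of $u$
belongs to $\mathcal{V}$ and is included in $W$. A {\em checkpoint} is the
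start of an occurrence of $u$ inside the prefix $P$. For $i \leq |P|$, let
$W(i)$ be the union of the $S(s+i)$, where $s$ ranges over the starts of
the occurrences of $P$ in $\rho$. Clearly
$W(i) = \mu(\rho[i:i'])W(i')$ for $i \leq i' \leq |P|$.

\begin{proposition}\label{p:sat}
\begin{enumerate}
\item If $j \in B(i)$, then $W(i) \subseteq T(j)$.
\item If $i \leq i'$ are checkpoints, then $\mu(\rho[i:i'])$ permutes
$\mathcal{V}$.
\item If $i$ is a checkpoint, then $W(i) = W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A border of $i$ is a border of each $s+i$.

(2) Let $g = \rho[i:i']$. The word $gu$ begins with $u$, so
$\mu(g)\mathcal{V} \subseteq \mathcal{V}$. It is a factor of $P$, so
$\mu(gu)$ has the same rank as $\mu(u)$, and the inclusion is an equality.

(3) Let $g = \rho[:i]$. The sets $W(i) \subseteq W$ are in $\mathcal{V}$,
and $\mu(g)W(i) = W(0) = W$. Thus
$W \subseteq \mu(g)W \subseteq \mu(g)^2 W \subseteq \dots$. As $\mu(g)$
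permutes $\mathcal{V}$, this sequence returns to $W$. So $\mu(g)W = W$,
and $W(i) = W$ by injectivity. \qed
\end{proof}

For $j \geq |u|$, let $j^\circ$ be the start of the last occurrence of $u$
in $\rho[:j]$. If $j \in B(i)$, then $i - i^\circ = j - j^\circ$. Call $j$
{\em long} if $|v_2| \leq j \leq |P|$. In this case $j^\circ$ is a
checkpoint and $j^\circ \geq |v_1|$.

\begin{proposition}\label{p:apart}
\begin{enumerate}
\item Let $x$ be a prefix of $P$ with $|x| \geq |v_1|$. If $x$ is a suffix
of $x\tau$ and $\tau \neq \varepsilon$, then $\tau$ contains four disjoint
occurrences of $u$.
\item If $j$ is long, its proper borders are smaller than $j^\circ$.
\item If $j$ is long and $j^\circ \in B(\sigma)$, then
$B(\sigma) \cap [0,j+1] = B(j^\circ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The word $x$ has period $|\tau|$, so $|x| < K|\tau|$ and $x$ is a
suffix of $\tau^K$. Of $5K$ disjoint occurrences of $u$ in $x$, fewer than
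$K$ cross a boundary between copies of $\tau$. So some copy contains four.

(2) This is clear for a border smaller than $|v_1|$, and follows from (1)
for the others.

(3) If $j' \in B(\sigma)$ and $j^\circ < j' \leq j+1$, then (1) applies to
$\tau = \rho[j^\circ:j']$. But $u$ occurs at most twice in this word. \qed
\end{proof}

\subsection{Detours}

\begin{definition}[Fork]
A {\em fork} is a pair $(m,t)$ with $m \in B(t)$, $\rho_m \neq \rho_t$ and
$t < |Q|$. Given a fork, we write $\beta(i) = \max B(\rho[t-m:i])$. We say
that $m$ can be {\em isolated} if some witness begins with $\rho[:m+1]$
and has no other occurrence of this word.
\end{definition}

A fork shows a safe way to leave the prefix at $m$. When the borders then
become small, we can use it to divert all the matches of length $m+1$.

\begin{proposition}\label{p:detour}
Let $(m,t)$ be a fork, and let $k$ be long, with $\rho[:k]$ occurring at
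least twice in $\rho[:m]$. Suppose that $t < t' \leq 2|Q|$, that
$\beta(t') \leq k^\circ$, and that $\beta \leq m$ on $[t,t']$. Then $m$
can be isolated.
\end{proposition}

\begin{proof}
Let $p$ be the first position after $t'$ with $\beta(p) = k$. We have
$p \leq |P|$ by (c), since $P$ ends with a copy of $Q$ that starts after
$t'$. Also $p - t' \geq k - k^\circ$, so $p^\circ \geq t'$ and
$\beta(p^\circ) < k$. By Proposition \ref{p:apart}(3),
$B(\rho[t-m:p^\circ]) = B(k^\circ)$. Let $q$, with $k < q \leq m$, be the
end of a second occurrence of $\rho[:k]$. Then $B(k^\circ)$ consists of
proper borders of $q^\circ$. Put
$$g = \rho[t^\circ:p^\circ]\;\rho[q^\circ:m^\circ].$$

Read $g$ after the word $\rho[:m^\circ] = \rho[t-m:t^\circ]$. At the place
that corresponds to a position $i$ of the first factor, the borders are in
$B(i)$ and are at most $m$. At a position $i$ of the second factor, they
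are proper borders of $i$, by (c). In both cases the rest of $g$ maps $W$
to $W(i)$. So Proposition \ref{p:sat} gives:
\begin{itemize}
\item if $g = g'g''$ and $j \in B(\rho[:m^\circ]g')$, then $j \leq m$ and
$\mu(g'')W \subseteq T(j)$,
\item $B(\rho[:m^\circ]g)$ consists of proper borders of $m^\circ$.
\end{itemize}
By (c), and as $\mu(g)W = W$, the positive powers of $g$ have the same two
properties. Choose $r \geq 1$ such that $\mu(g^r)$ is the identity on
$\mathcal{V}$.

For each occurrence of $\rho[:m+1]$ starting at some $s > 0$, insert $g^r$
at $s + m^\circ$. The value at such a point is in $\mathcal{V}$, so all old
positions keep their values. These points are beyond $m+1$, by Proposition
\ref{p:apart}(3), so the prefix $\rho[:m+1]$ is kept.

Read the new word from its second letter on, and follow the set $B$ of the
word read so far. We claim that at an old position $i$, after the
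insertion at $i$ if there is one, every $j$ in this set satisfies the
following: $j$ is a proper border of $i$ in $\rho$ and, if
$j \geq m^\circ$, then $\rho[:m+1]$ does not occur in $\rho$ at $i-j$. In
particular $j \leq m$.

Reading an old letter preserves this, except for $j = m^\circ$ when we
arrive at an insertion point. There, the current set is included in
$B(i) \cap [0,m]$, which is $B(m^\circ)$ by Proposition \ref{p:apart}(3).
The value is included in $W$. So the first property of $g^r$ shows that,
inside the insertion, the borders are at most $m$ and the witness
condition holds. The second property restores the claim. Hence no match of
the new word has length $m+1$, and this word is a witness. \qed
\end{proof}

If this never applies, the borders near a fork are tightly constrained.

\begin{proposition}\label{p:rigid}
Assume that no position smaller than $|Q|$ can be isolated. Then there is
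a fork $(m,t)$ with the following properties. Let $b$ be the largest
proper border of $m$, let $a$ be that of $b$, let $b'$ be the first
position after $b$ having the border $a$, and let $w = \rho[b:b']$.
\begin{enumerate}
\item The position $a$ is long, $\rho_b \neq \rho_m$, $b' < m$, and the
proper borders of the positions in $(b,b']$ are at most $a$.
\item The word $\rho[t:]$ begins with $w$.
\item There are positions $\kappa$ and $\lambda$ with
$b < \kappa \leq \lambda^\circ$ and $\lambda \leq b'^\circ$ such that
$\rho[:\kappa]$ occurs only once in $\rho[:m]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first any fork $(m,t)$ with $m \geq |v_{h+2}|$, where $h \geq 2$,
and define $b$ and $a$ as in the statement. We claim that $b \geq |v_h|$
and $\rho_b = \rho_t$. We have $\beta(t+1) \leq b+1$. If $b < |v_h|$,
Proposition \ref{p:detour} applies with $k = |v_{h+1}|$ and $t' = t+1$. If
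$b \geq |v_h|$ but $\rho_b \neq \rho_t$, then
$\beta(t+1) \leq a+1 \leq b^\circ$, and it applies with $k = b$. This
proves the claim.

Let $p \leq |v_7|$ be the start of the second occurrence of $v_6$. As
$|Q| \geq K|v_7|$, the word $Q$ does not have period $p$. So this match
extends to a fork $(m,t)$ with $m \geq |v_6|$. By the claim,
$b \geq |v_4|$ and $\rho_b = \rho_t \neq \rho_m$. Thus $(b,m)$ is a fork,
and the claim now gives $a \geq |v_2|$ and $\rho_a = \rho_m \neq \rho_b$.

(1) The proper borders of $b+1$ are therefore at most $a$. By (c), this
remains true up to $b'$. We have $b' \leq m$ because $a \in B(m)$, and
$b' \neq m$ because $m$ has the proper border $b$.

(2) Suppose that $\rho[t:]$ and $w$ agree on exactly $i$ letters, with
$1 \leq i < |w|$. For $1 \leq i' \leq i$, we have
$B(\rho[t-m:t+i']) = B(b+i')$, so $\beta(t+i') \leq m$. By (1),
$\beta(t+i+1) \leq a+1 \leq b^\circ$. Then Proposition \ref{p:detour}
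applies with $k = b$, a contradiction.

(3) By Proposition \ref{p:apart}(1), $w$ contains four disjoint
occurrences of $u$. Let $\kappa$ and $\lambda$ be the positions of $\rho$
at which the second and the third end. The inequalities hold, and
$\beta(t+1) = b+1 \leq \kappa^\circ$. If $\rho[:\kappa]$ occurred twice in
$\rho[:m]$, Proposition \ref{p:detour} would apply with $k = \kappa$. \qed
\end{proof}

In this last case we make room for a detour by inserting a loop in the
prefix itself.

\begin{proposition}\label{p:pump}
In the situation of Proposition \ref{p:rigid}, some witness has a prefix
$x$ that occurs only once, begins with $\rho[:\lambda]$, and contains no
other occurrence of $\rho[:\lambda]$.
\end{proposition}

\begin{proof}
Let $z = \rho[b^\circ:b]$ and $\ell = \rho[b^\circ:b'^\circ]$. As $a$ is a
border of both $b$ and $b'$, we have $zw = \ell z$, and $|z| < |w|$. Choose
$r \geq 1$ such that $\mu(\ell^r)$ is the identity on $\mathcal{V}$. Since
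$z$ begins with $u$,
\begin{equation}\label{e:loop}
zw^r = \ell^r z \qquad \text{and} \qquad \mu(zw^r) = \mu(z).
\end{equation}

Call {\em cut} a position having the border $b$, and {\em piece} the factor
from a cut to the next one, or to the end of $\rho$. Each cut $c$ is
preceded by $z = \rho[c^\circ:c]$, and $c^\circ$ is beyond the previous
cut, by Proposition \ref{p:apart}(1). No piece is a prefix of $w$, by
Proposition \ref{p:rigid}(1). We select two disjoint kinds of cuts:
\begin{itemize}
\item $c$ is of the {\em first kind} if $\rho[c:]$ begins with
$\rho[b:\lambda]$,
\item $c$ is of the {\em second kind} if $c > m$, $m \in B(c)$ and
$\rho_c = \rho_m$.
\end{itemize}
The cut $b$ is of the first kind, and the cut $m$ is not selected. A piece
starting at a cut strictly between them does not begin with
$\rho[b:\kappa]$, by Proposition \ref{p:rigid}(3). So no cut in $(b,m]$ is
selected.

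Let $\rho^*$ be obtained by inserting $w^r$ at every selected cut, and let
$S^*$ denote its values. Let $i^*$ be the position of $\rho^*$ just after
the $i$-th letter of $\rho$, with $0^* = 0$. These positions are {\em old}
and the others are {\em new}. We show that $\rho^*$ is a witness with no
match longer than $m^*$.

\smallskip\noindent{\em Values.}
By (\ref{e:loop}), each insertion is also an insertion of $\ell^r$ at
$c^\circ$, where the value is in $\mathcal{V}$ and is included in $W$.
Hence values outside the factors $zw^r = \ell^r z$ are unchanged, and in
particular $S^*(0) = S(0)$. The final $z$ of such a factor carries the
former values of $[c^\circ,c]$. At offset $i$ in a copy of $\ell$, the
value is included in $W(b^\circ+i)$.

Suppose that $p \in [b^\circ,b'^\circ]$ is a checkpoint and that
$\rho[c^\circ:]$ begins with $\rho[b^\circ:p]u$. The value at offset
$p-b^\circ$ in $\ell^r$ and the value $S(c^\circ+p-b^\circ)$ are both in
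$\mathcal{V}$, and $\mu(\rho[b^\circ:p])$ sends both to $S(c^\circ)$. They
are thus equal, and so are the values at smaller offsets. Taking
$p = \lambda^\circ$, and $p = b'^\circ$ when $c = b$, we get for $c$ of the
first kind
\begin{equation}\label{e:same}
S^*(c^*+i) = S(c+i) \quad \text{for } -|z| \leq i \leq \kappa-b,
\text{ and up to } \lambda-b \text{ if } c = b.
\end{equation}
In particular $S^*(j^*) = S(j)$ for $j \leq m$. We also have
\begin{equation}\label{e:old}
S^*(i^*) \subseteq T(j) \quad \text{for every border } j \leq m
\text{ of } i \text{ in } \rho.
\end{equation}
The only case where the value may have changed is $i = c^\circ + i'$, with
$c$ of the second kind and $0 < i' \leq |z|$. Then
$j \in B(m^\circ+i') \subseteq B(t^\circ+i')$, by Proposition
\ref{p:apart}(3) and (c). As $\rho[t^\circ:]$ begins with $zw = \ell z$, we
have $W(b^\circ+i') = W(t^\circ+i')$, and this set is included in $T(j)$.

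\smallskip\noindent{\em Borders at most $b$.}
At a cut, the borders $< b$ form the set $B(a)$. After reading $w$ from
there, they form $B(a)$ again. So, by (c), an old position has the same
borders $\leq b$ as in $\rho$, and (\ref{e:old}) applies. At offset
$i \geq 1$ in an inserted copy of $w$, the borders $\leq b$ are the proper
borders of $b+i$ in $\rho$. Let $j$ be one of them.

If $b+i \leq b'^\circ$, the value there is included in
$W(b+i) \subseteq T(j)$. Otherwise $b+i = b'^\circ+i'$ with
$0 < i' \leq |z|$. The proper borders of $b'^\circ$ are at most $a$, so
they form $B(a^\circ)$, by Proposition \ref{p:apart}(3). Hence
$j \in B(a^\circ+i')$. The value is $S(c^\circ+i')$ in the last copy of
$w$, and is included in $W(b^\circ+i')$ in the others. Both sets are
included in $T(j)$.

\smallskip\noindent{\em Longer borders.}
By the previous step, a match longer than $b$ starts with an occurrence of
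$\rho[:b]$ ending at $c^*$, for a cut $c > b$. We follow it from there.

If $c$ is not selected, its piece does not begin with $\rho[b:\lambda]$ and
is not a prefix of $w$. So the match stops inside this piece, with a length
smaller than $\lambda$, and it is a match of $\rho$ too. We conclude by
(\ref{e:same}), for the cut $b$, and (\ref{e:old}).

If $c$ is selected, the match and the prefix both continue with $w^r$,
after which the values are $S(c)$ and $S(b)$. In $\rho$, these values give
no conflict along $z$. By (b) and (\ref{e:loop}), they give none along
$w^r$. If $c$ is of the second kind, the match now stops, as
$\rho_m \neq \rho_b$. Otherwise it goes on as in $\rho$, pairing $i^*$ with
$j^*$ for $j \in B(i)$, and (\ref{e:old}) applies. This lasts until the
match stops or one of the following happens.
\begin{itemize}
\item We reach $j = m$. The letter after $i^*$ is then not $\rho_m$,
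because if $\rho_i = \rho_m$, the cut $i$ is of the second kind and the
letter is $\rho_b$. The match stops.
\item We reach a selected cut $i$, with $b < j < m$. Then $j$ is a cut. As
$j$ is not a border of $m$, the cut $i$ is of the first kind. The piece at
$j$ does not begin with $\rho[b:\kappa]$ and is not a prefix of $w$. So the
match stops, as it did in $\rho$, after fewer than $\kappa-b$ more letters
and within this piece. By (\ref{e:same}), the values compared are the
former ones.
\end{itemize}

Thus $\rho^*$ is a witness in which $x = \rho^*[:m^*+1]$ occurs only once.
This word begins with $\rho[:\lambda]$. It has no other occurrence of
$\rho[:\lambda]$, as no cut in $(b,m]$ is of the first kind. \qed
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{t:short}
If an automaton with conflicts has $n$ states and has a witness, then it
has one of length $2^{n^{O(1)}}$.
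\end{theorem}

\begin{proof}
The initial changes increase $n$ polynomially. As $D$, $\log|M|$ and
$\log N$ are polynomial in $n$, it suffices, by Proposition
\ref{p:ladder}, to find a witness with a ladder of height at most $D+3$.

Take any witness $\rho$. If $u_D$ does not exist, the $u_k$ that do exist,
followed by $\rho$, form such a ladder. Otherwise, every prefix of $u_D$
has a ladder of height at most $D$, and there are three cases.
\begin{itemize}
\item The word $u_D$ begins with $e^K$, where $e \neq \varepsilon$. Choose
$e$ shortest, hence primitive. Then $e^K$ occurs at most $K+1$ times in
the unique prefix given by Proposition \ref{p:periodic}. We extend a ladder
for $e^K$ by this prefix and the whole witness.
\item The witness is deep and some $m < |Q|$ can be isolated. We extend a
ladder for $\rho[:m+1]$ by the new witness.
\item The witness is deep and Proposition \ref{p:pump} applies. The word
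$\rho[:b]$ occurs only once in $\rho[:\lambda]$, by Proposition
\ref{p:rigid}(1). We extend a ladder for $\rho[:b]$ by $\rho[:\lambda]$,
$x$ and $\rho^*$. \qed
\end{itemize}
\end{proof}

\begin{corollary}\label{c:upper}
With one constructor of positive arity, entailment is in \CNE\ over
finite, regular and infinite types.
\end{corollary}

\begin{proof}
To refute an entailment, check that $C$ is satisfiable, choose an
automaton of Proposition \ref{p:equiv}, and guess a witness of exponential
length. Definition \ref{d:wit} can be checked in time polynomial in this
length and in the size of the automaton. \qed
\end{proof}

\section{Expressing tilings as rewrite rules}\label{sec:til}

We now show that conflicts can force many parts of a path to be copies of
its end. The end of the path then serves as a memory of exponential size,
that can be read in any order. The signature is any one containing a
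constructor $f$ of arity at least two.

We reduce from the following \NE-complete problem \cite{Furer,vEB}. Given
a set $\Theta$ of tiles, horizontal and vertical compatibility relations, a
corner tile, and $n$ in unary, is there a tiling of the $2^n \times 2^n$
square with this tile at $(0,0)$?

Let $\Delta = \Theta \cup \{0,1,\#,\$\}$. A {\em cell} is an address of
$2n$ bits followed by a tile. A {\em block} is a nonempty sequence of cells,
with consecutive addresses in row order up to the last address of the
square, followed by $\$$. A word is {\em complete} if it has the form
$\alpha\#\gamma\$$, with no $\#$ in $\alpha$ and no $\$$ in $\gamma$.

\begin{definition}[Table]
A {\em table} is a word $B_1 \dots B_{4^n} \# B_0$, where the $B_i$ are
blocks, such that
\begin{itemize}
\item the first cells of $B_1, \dots, B_{4^n}$ list all addresses in column
order, and two consecutive ones in the same column are vertically
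compatible,
\item $B_0$ starts at $(0,0)$ with the corner tile, and two consecutive
cells of $B_0$ in the same row are horizontally compatible.
\end{itemize}
It is {\em coherent} if each $B_i$ is a suffix of $B_0$.
\end{definition}

\begin{example}
For $n = 1$, call the cells of the first row $a$, $b$ and those of the
second $c$, $d$. A coherent table is
$$abcd\$ \;\; cd\$ \;\; bcd\$ \;\; d\$ \;\; \# \;\; abcd\$$$
The last block shows the rows. The first cells $a$, $c$, $b$, $d$ of the
other blocks show the columns.
\end{example}

A tiling exists if and only if a coherent table does. Moreover, one can
build in polynomial time a nondeterministic automaton $\mathcal{A}$
accepting exactly the complete words that are not tables. It checks the
format with a counter up to $2n$, or guesses one error: a wrong first or
last address, a wrong corner, an incompatible pair of tiles, or one wrong
bit in the successor of an address. Each needs only such a counter, a bit
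position, a tile and a few flags. It remains to express coherence.

Code the letters of $\Delta$ by distinct paths of equal length in
$\{11,22\}^+$. These paths are positive, whatever the signs of $f$. Let
$G((t_c)_{c \in \Delta})$ be the term with $f$ at the proper prefixes of
the codes, $t_c$ at the code of $c$, and $\bot$ at all remaining arguments.
It is monotone in each $t_c$. Write $G_c^\top(t)$, or $G_c^\bot(t)$, for
its instance with $t$ at $c$ and $\top$, or $\bot$, at the other letters.
Let $f^\top$ be the greatest type with head $f$.

\begin{proposition}\label{p:code}
If $s \leq G(\top,\dots,\top)$ and $G(\bot,\dots,\bot) \leq t$, then every
violation of $s \leq t$ begins with the code of a letter, along which $s$
and $t$ have the constructor $f$.
\end{proposition}

\begin{proof}
Follow the violation from the root. At a position of $G$ that is not a
code, the head of $G$ lies between those of $s$ and $t$, in the direction
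given by the sign. So the violation does not end there. Hence $s$ and $t$
have the same constructor at this position. It must be the head of $G$,
hence $f$, and the next position is again a position of $G$. \qed
\end{proof}

We use two automata, whose states are taken as variables. The
{\em negative automaton} has the initial state $X$ and the transitions
$$X \xrightarrow{c} X \;\;(c \neq \#), \qquad X \xrightarrow{\#} X', \qquad
X' \xrightarrow{c} X' \;\;(c \neq \$), \qquad
X' \xrightarrow{\theta} X_\theta,$$
where $c \in \Delta$ and $\theta \in \Theta$. The {\em positive automaton}
is the disjoint union of $\mathcal{A}$ and of the automaton with the
initial state $Y$ and the transitions
$$Y \xrightarrow{c} Y, \qquad Y \xrightarrow{\theta} Y_\theta, \qquad
Y \xrightarrow{\#} Y', \qquad Y' \xrightarrow{c} Y' \;\;(c \neq \$), \qquad
Y' \xrightarrow{\$} Y''.$$
With one more variable $V$, let $C$ be the following system.
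$$
\begin{array}{ll}
p \lra_{-} G_c^\top(p') \qquad & \text{for each negative transition }
  p \xrightarrow{c} p' \\
X_\theta \lra_{-} Y_{\theta'} & \text{for all tiles } \theta \neq \theta' \\
q \lra_{+} G_c^\bot(q') & \text{for each positive transition }
  q \xrightarrow{c} q' \\
q \lra_{+} \top & \text{for each accepting state $q$ of } \mathcal{A} \\
Y'' \lra_{+} f^\top & \\
V \lra_{+} q & \text{for each initial state $q$ of the positive automaton}
\end{array}
$$
No variable is rewritten by rules of both polarities.

\begin{theorem}\label{t:hard}
If the signature contains a constructor of arity at least two, entailment
is \CNE-hard over finite, regular and infinite types.
\end{theorem}

\begin{proof}
We show that a solution of $C$ with $X \not\leq V$, in arbitrary types,
gives a coherent table, and that a coherent table gives such a solution in
finite types. We identify variables with their values.

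Take a solution and a violation of $X \leq V$. Suppose that the violation
begins with the code of a word $\alpha$, with $f$ all along, and let
$s_\alpha$ and $t_\alpha$ be the subtrees of $X$ and $V$ there. Then
$s_\alpha \not\leq t_\alpha$. By induction on $\alpha$, we have
$s_\alpha \leq p$ for each negative state $p$ reached on $\alpha$, and
$q \leq t_\alpha$ for each positive state $q$ reached on $\alpha$.

As long as no prefix of $\alpha$ is complete, $X$ or $X'$ is reached, and
so is $Y$. Proposition \ref{p:code} then extends $\alpha$ by one letter. A
violation is finite, so we arrive at a complete word $\pi$. It is a table,
since otherwise $\mathcal{A}$ would accept it and $t_\pi$ would be $\top$.

Suppose that some $B_i$ is not a suffix of $B_0$. Read from the right, the
two blocks have the same addresses, so they first differ at a tile. Thus
$\pi = \alpha\theta\gamma$, with $\theta\gamma$ a suffix of $B_0$, and $\pi$
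has a proper prefix $\alpha'\theta'\gamma$ with $\theta' \neq \theta$. We
get
$$s_{\alpha\theta} \leq X_\theta \leq Y_{\theta'} \leq t_{\alpha'\theta'}.$$
Following the code of $\gamma$ on both sides gives
$s_\pi \leq t_{\alpha'\theta'\gamma}$. This last type has head $f$. So
$s_\pi \leq f^\top \leq Y'' \leq t_\pi$, a contradiction. The table is
coherent.

Conversely, let $\pi$ be a coherent table of length $m$. Put
$$L_m = \top, \qquad U_m = f^\top, \qquad
L_i = G^\bot_{\pi_i}(L_{i+1}), \qquad U_i = G^\top_{\pi_i}(U_{i+1}).$$
By induction on $m-j$, we have $L_j \leq U_i$ if and only if $\pi[j:]$ is
not a prefix of $\pi[i:]$. Give each negative state the least value above
all the $L_i$ such that it is reached on $\pi[:i]$. Give each positive
state the greatest value below all the $U_i$ such that it is reached on
$\pi[:i]$. Let $V = U_0$. These types are finite, and $X \not\leq V$ since
$L_0 \leq X$ and $L_0 \not\leq U_0$. We check the rules.
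\begin{itemize}
\item Let $p \xrightarrow{c} p'$, with $p$ reached on $\pi[:i]$. No
negative state is reached on $\pi$, so $i < m$. Then
$L_i \leq G_c^\top(p')$, trivially if $c \neq \pi_i$, and because
$L_{i+1} \leq p'$ otherwise.
\item Let $q \xrightarrow{c} q'$, with $q$ reached on $\pi[:i]$. Then
$G_c^\bot(q') \leq U_i$, by the dual argument if $i < m$, and by the
definition of $f^\top$ if $i = m$.
\item The accepting states of $\mathcal{A}$ are never reached, so their
value is $\top$. The state $Y''$ is reached only on $\pi$, so its value is
$f^\top$. The initial positive states are below $U_0$.
\item Let $X_\theta$ be reached on $\pi[:j]$ and $Y_{\theta'}$ on
$\pi[:i]$, with $\theta \neq \theta'$. Then $\theta\,\pi[j:]$ is a suffix of
$B_0$. If $\pi[j:]$ were a prefix of $\pi[i:]$, then $\theta'\,\pi[j:]$
would be a suffix of a block, hence of $B_0$, which is impossible. So
$L_j \leq U_i$, and therefore $X_\theta \leq Y_{\theta'}$. \qed
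\end{itemize}
\end{proof}

\begin{corollary}
For types built from $\bot$, $\top$, one constructor of arity at least two
and any number of constants, entailment is \CNE-complete over finite,
regular and infinite types. It is in \PS\ if and only if \PS\ = \NE.
\end{corollary}

\section*{Conclusion}

A polarized system whose two kinds of rules have disjoint left hand sides
is trivially satisfiable: it suffices to interpret the negative variables
by $\bot$ and the others by $\top$. Yet entailment is already \CNE-hard for
such systems. Along a path, each polarity behaves as a finite automaton,
which explains why polynomial space was expected to suffice. The extra
power comes from the rules that lead from one polarity to the other,
because they compare the end of the path with its earlier parts. Theorem
\ref{t:short} shows that nesting these comparisons gives nothing more.

With several constructors of positive arity, the lower bound still holds,
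but our upper bound does not apply. Two parts of a path can then clash
before either reaches its end, so that all repeated factors matter, and
not only suffixes. Whether entailment remains in \CNE\ in this case is not
settled here.

\end{document}
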